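\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ab}{\mathrm{ab}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Local rings, subdivided RAAGs and absolute Galois groups]
{Local rings, subdivided right-angled Artin groups\\ and absolute Galois groups}
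\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two realization theorems for absolute Galois groups of infinite rank.
First, a connected semi-local ring $R$ which contains a field, and whose residue fields have transcendence degree $|R|$, has a subfield with the same \'etale fundamental group and the same torsors under reductive groups (cf.\ Thm.~\ref{thm:main}).
Thus the fundamental group of any local ring of a complex variety is an absolute Galois group, and so is the quotient of the absolute Galois group of a complex function field by finitely many geometric inertia or decomposition groups (cf.\ Cor.~\ref{cor:filling}).
As an application, Positselski's Koszulity conjecture for all fields is equivalent to its validity for the single field $\Q(\zeta_\ell)(x_1,x_2,\ldots)$ (cf.\ Thm.~\ref{thm:koszul}).
Second, the inverse limit of the profinite right-angled Artin groups of the iterated subdivisions of a finite graph is an absolute Galois group if, and only if, the graph is a forest (cf.\ Thm.~\ref{thm:forest}).
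\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Building on work of I.~Snopce and P.~Zalesskii (see \cite{SZ}), S.~Blumer, C.~Quadrelli and Th.~Weigel proved in \cite{BQW} that an oriented right-angled Artin pro-$\ell$ group is a maximal pro-$\ell$ Galois group exactly when it is of elementary type.
The question at the end of their introduction was answered in \cite{LMW}, and the Elementary Type Conjecture, which motivated them, has now been proved by P.~Pstr\k{a}gowski (see \cite{Pst}).
So the problem of deciding which groups are maximal pro-$\ell$ Galois groups has become a problem about groups of infinite rank.

Few general ways of producing absolute Galois groups are known.
The main ones give projective groups (see \cite{LvdD}), free products (see \cite{Mel}, and \cite{Bar} for infinitely many factors), their relatively projective variants, and semi-direct products with tame inertia.
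In this paper we add two more, both based on semi-local rings.

Rings are commutative and need not be noetherian or reduced, and $G_K$ is the absolute Galois group of a field $K$.
We call a ring $R$ {\sl wide} if it is connected and semi-local, contains a field, and the residue field of each maximal ideal has transcendence degree $|R|$ over the prime field.
Every local ring of a complex algebraic variety or complex analytic space is wide.

\begin{thm}\label{thm:main}
A wide ring $R$ contains a subfield $F$ with the following properties.
\begin{itemize}
\item[(i)] The map $\pi_1(R)\to G_F$ is an isomorphism. In particular, the \'etale fundamental group of $R$ is an absolute Galois group.
\item[(ii)] The map $\rmH^1(F,G)\to\rmH^1(R,G)$ is bijective for every smooth affine $F$-group $G$ whose identity component is reductive.
\item[(iii)] The map $\rmH^n(F,M)\to\rmH^n(R,M)$ is an isomorphism for all $n$ and every finite $G_F$-module $M$ of order invertible in $F$.
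\end{itemize}
\end{thm}

Cohomology of rings is always \'etale cohomology.
For a complete local ring, a coefficient field has these three properties.
In general $F$ is different from the residue field: for the local ring of a point on a complex variety the residue field is algebraically closed, while $\pi_1(R)$ is very large.

The proof of Theorem~\ref{thm:main} is short.
It starts from the known fact that versal torsors remain versal for semi-local rings (see \cite{RT,First}).
We observe that over a wide ring the classifying map can be moved into the {\sl generic point} of the parameter space, and that this can be done for all torsors at once.

Local rings can be glued and pinched, which fields cannot.
This turns Theorem~\ref{thm:main} into a closure property under quotients.

\begin{cor}\label{cor:filling}
Let $k\subseteq K$ be fields such that $k$ has transcendence degree $|K|$ over the prime field.
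Let $v_1,\ldots,v_r$ be pairwise incomparable valuations of $K$, trivial on $k$, with decomposition groups $D_i\subseteq G_K$ and residue fields $K_i$.
Let $k\subseteq k_i\subseteq K_i$ be subfields with $k_i$ algebraically closed in $K_i$, and put $N_i=\ker(D_i\to G_{k_i})$.
Then the quotient of $G_K$ by the closed normal subgroup generated by $N_1,\ldots,N_r$ is an absolute Galois group.
\end{cor}

For $k_i=K_i$ one kills the inertia groups, and for $k_i=k=\C$ the whole decomposition groups.
For finitely generated groups the cardinality assumption in Theorem~\ref{thm:main} can be dropped.

\begin{cor}\label{cor:fg}
Let $R$ be a connected semi-local ring which contains a field and has infinite residue fields.
\begin{itemize}
\item[(i)] If $\pi_1(R)$ is finitely generated, then it is an absolute Galois group.
\item[(ii)] If a subfield of $R$ contains a primitive $\ell$-th root of unity $\zeta_\ell$, and the maximal pro-$\ell$ quotient $\pi_1(R)(\ell)$ is finitely generated, then $\pi_1(R)(\ell)\simeq G_K(\ell)$ for a field $K\ni\zeta_\ell$. Hence it is of elementary type.
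\end{itemize}
\end{cor}

The flexibility of local rings also gives information on fields.
L.~Positselski conjectured that $\rmH^\bullet(K,\F_\ell)$ is a Koszul algebra for every field $K\ni\zeta_\ell$ (see \cite{PV,Pos}).
This is known, for instance, for global fields (see \cite{Pos}) and when $G_K(\ell)$ is finitely generated (see \cite{Pst}).
The cohomology of a finitely generated field is a quotient of that of a rational function field, but Koszulity does not pass to quotients.
Nevertheless one has the following.

\begin{thm}\label{thm:koszul}
For a prime $\ell$ the following are equivalent.
\begin{itemize}
\item[(i)] The algebra $\rmH^\bullet(K,\F_\ell)$ is Koszul for every field $K$ containing a primitive $\ell$-th root of unity.
\item[(ii)] It is Koszul for the purely transcendental extension $\Q(\zeta_\ell)(x_1,x_2,\ldots)$.
\end{itemize}
\end{thm}

This is only a reduction: we do not prove Positselski's conjecture.

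Our second construction returns to right-angled Artin groups (RAAGs).
For a finite simple graph $\Gamma$ let $\hat G_\Gamma$ and $G_\Gamma$ be the associated profinite and pro-$\ell$ RAAG.
Put $\Gamma_0=\Gamma$, and let $\Gamma_{n+1}$ arise from $\Gamma_n$ by inserting a new vertex in each edge.
Fixing the old vertices and sending the new vertex on $\{v,w\}$ to $vw$ defines epimorphisms, and we set
\begin{equation}\label{eq:limit}
\hat G_\Gamma^\infty=\varprojlim_n\hat G_{\Gamma_n},\qquad G_\Gamma^\infty=\varprojlim_n G_{\Gamma_n}=\hat G_\Gamma^\infty(\ell).
\end{equation}
If $\Gamma$ has an edge and $n\geq2$, then $\Gamma_n$ contains an induced path of length 3.
So by \cite{SZ} none of these groups $G_{\Gamma_n}$ is the maximal pro-$\ell$ Galois group of a field containing $\zeta_\ell$.
In the limit this obstruction disappears, and only cycles matter.

\begin{thm}\label{thm:forest}
Let $\Gamma$ be a finite simple graph, and let $\ell$ be a prime. The following are equivalent.
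\begin{itemize}
\item[(0)] The graph $\Gamma$ is a forest.
\item[(i)] The profinite group $\hat G_\Gamma^\infty$ is an absolute Galois group.
\item[(ii)] One has $G_\Gamma^\infty\simeq G_K(\ell)$ for a field $K$ containing a primitive $\ell$-th root of unity.
\item[(iii)] The pro-$\ell$ group $G_\Gamma^\infty$ admits a 1-cyclotomic orientation.
\end{itemize}
\end{thm}

The construction was suggested by C.~Droms's theorem that the RAAG of a tree is a 3-manifold group (see \cite{Droms}).
It uses the description of tame covers near a normal crossing curve, which goes back to A.~Grothendieck and J.P.~Murre (see \cite{GM}; a related van Kampen theorem is in \cite{HHKPS}).
Our methods leave two points open.

\begin{question}
\begin{enumerate}
\item Is the fundamental group of the local ring of the affine plane over $\bar\Q$ at the origin an absolute Galois group?
\item If $\Gamma$ is a single edge, is the pro-$\ell$ group $G_\Gamma^\infty$ itself an absolute Galois group?
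\end{enumerate}
\end{question}

\section{Semi-local rings}\label{sec:rings}

\subsection{Adjoining variables}

Let $R$ be a connected semi-local ring containing a field, and let $T$ be a set of variables.
We write $R(T)$ for the localization of $R[T]$ at the polynomials which are non-zero modulo every maximal ideal $\fm$ of $R$.
It is semi-local, with residue fields $(R/\fm)(T)$.

\begin{lem}\label{lem:variables}
The ring $R(T)$ is a filtered colimit of connected $R$-algebras $R_\alpha$, and it is wide if $T$ is infinite and $|T|\geq|R|$.
If the residue fields of $R$ are infinite, then each $R_\alpha$ admits an $R$-algebra homomorphism to $R$.
\end{lem}

\begin{proof}
Take $R_\alpha=R[t_1,\ldots,t_m,1/g]$, with $t_i\in T$ and $g$ non-zero modulo every $\fm$.
The map $\Spec R_\alpha\to\Spec R$ is open and surjective, with irreducible fibres.
So $R_\alpha$ is connected, and so is $R(T)$.
If $T$ is infinite and $|T|\geq|R|$, then $|R(T)|=|T|$, whence $R(T)$ is wide.
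If the residue fields are infinite, the Chinese remainder theorem gives $a\in R^m$ with $g(a)\in R^\times$.
\end{proof}

\subsection{Generic points in orbits}

\begin{defin}
A {\sl locally homogeneous pair} $(H,X)$ over a field $E$ consists of a connected reductive $E$-group $H$, possibly trivial, acting on a smooth $E$-scheme $X$ of finite type, in such a way that $H_{\bar E}$ is transitive on each connected component of $X_{\bar E}$.
\end{defin}

\begin{lem}\label{lem:generic}
Let $R$ be wide, and let $E\subseteq R$ be a subfield of transcendence degree less than $|R|$ over the prime field.
Let $(H,X)$ be a locally homogeneous pair over $E$, and let $x\in X(R)$.
Then there are $h\in H(R)$ and a subfield $E'\subseteq R$, finitely generated over $E$, such that $hx\in X(E')$.
\end{lem}

\begin{proof}
A connected reductive group over any field is unirational (cf.\ \cite[Thm.~18.2]{Borel}).
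Choose a dominant morphism $u\colon U\to H$ with $U$ open in $\mathbb{A}^m_E$.

For each maximal ideal $\fm$, the reduction $x_\fm$ of $x$ is defined over a subfield $E_\fm\subseteq R/\fm$ which is finitely generated over $E$.
As $R$ is wide, $R/\fm$ has infinite transcendence degree over $E_\fm$.
By the Chinese remainder theorem there is $a\in R^m$ whose coordinates are algebraically independent over $E_\fm$ modulo $\fm$, for every $\fm$.
In particular $a\in U(R)$.
Put $h=u(a)$ and $y=hx$.

The image of the morphism $U_{E_\fm}\to X_{E_\fm}$, $t\mapsto u(t)x_\fm$, is dense in a connected component.
So the generic point of $U_{E_\fm}$ goes to a generic point of $X_{E_\fm}$, and the latter lies over a generic point of $X$.
By the choice of $a$, the morphism $y\colon\Spec R\to X$ therefore sends every closed point to a generic point of $X$.

Every point of $\Spec R$ specializes to a closed point, so it is sent to a generic point as well.
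The irreducible components of $X$ are disjoint and $R$ is connected.
Hence the image of $y$ is a single generic point $\eta$, and $y$ factors through $\Spec\mathcal{O}_{X,\eta}$.
Now $\mathcal{O}_{X,\eta}$ is a finitely generated field extension of $E$, and we take for $E'$ its image in $R$.
\end{proof}

\begin{prop}\label{prop:orbits}
A wide ring $R$ contains a subfield $F$ such that
\[
X(R)=H(R)\cdot X(F)
\]
for every locally homogeneous pair $(H,X)$ over $F$.
\end{prop}

\begin{proof}
Let $\kappa=|R|$, viewed as an initial ordinal; it is infinite.
Consider the quadruples $(E,H,X,x)$, where $E\subseteq R$ is a finitely generated subfield, $(H,X)$ is a locally homogeneous pair over $E$, and $x\in X(R)$.
There are at most $\kappa$ such fields $E$.
Over each of them there are only countably many pairs up to isomorphism, and $|X(R)|\leq\kappa$.
Since $|\kappa\times\kappa|=\kappa$, we may list the quadruples as $(E_\alpha,H_\alpha,X_\alpha,x_\alpha)$, $\alpha<\kappa$, so that each occurs for an unbounded set of indices.

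We define an increasing chain of subfields $F_\alpha\subseteq R$.
Let $F_0$ be the prime field, and take unions at limit ordinals.
If $E_\alpha\not\subseteq F_\alpha$, put $F_{\alpha+1}=F_\alpha$.
Otherwise let $F_{\alpha+1}$ be the field which Lemma~\ref{lem:generic} provides for $x_\alpha$ and the base change of $(H_\alpha,X_\alpha)$ to $F_\alpha$.
The lemma applies: each step adjoins finitely many elements, so $F_\alpha$ is generated by fewer than $\kappa$ elements when $\alpha<\kappa$.

Put $F=\bigcup_{\alpha<\kappa}F_\alpha$.
A locally homogeneous pair $(H,X)$ over $F$ comes from one over a finitely generated subfield $E$, and $E\subseteq F_\beta$ for some $\beta<\kappa$.
Given $x\in X(R)$, the resulting quadruple has an index $\alpha\geq\beta$.
Then the $H(R)$-orbit of $x$ contains a point defined over $F_{\alpha+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Part (iii) uses the extension of the Norm Residue Theorem \cite{Voe} to semi-local rings.
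It is due to M.~Kerz \cite[Thm.~7.8]{Kerz}, and in degree 2 to R.~Hoobler \cite{Hoobler}.

\begin{fact}\label{fact:kerz}
Let $S$ be a semi-local ring containing an infinite field in which $\ell$ is invertible.
Then $K_n^M(S)/\ell\to\rmH^n(S,\mu_\ell^{\otimes n})$ is an isomorphism for all $n\geq1$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be as in Proposition~\ref{prop:orbits}.

(ii) Embed $G$ in $\GL_n$ and put $X=\GL_n/G$.
As $R$ is semi-local, $\rmH^1(R,\GL_n)$ is trivial.
So every $G$-torsor over $R$ is the fibre of $\GL_n\to X$ over some $x\in X(R)$.
Translating $x$ by $\GL_n(R)$ does not change the isomorphism class of the fibre, and some translate lies in $X(F)$.
This proves surjectivity.

Let $P,P'$ be $G$-torsors over $F$ which become isomorphic over $R$.
The scheme $X=\mathrm{Isom}(P,P')$ is a torsor under $\mathrm{Aut}(P')$, which is a form of $G$.
Thus $(\mathrm{Aut}(P')^\circ,X)$ is a locally homogeneous pair.
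As $X(R)\neq\varnothing$, also $X(F)\neq\varnothing$.
This proves injectivity.

(i) With $H$ trivial, Proposition~\ref{prop:orbits} says that $X(F)=X(R)$ for every finite \'etale $F$-scheme $X$.
Applied to schemes of morphisms, this shows that base change from finite \'etale $F$-schemes to finite \'etale $R$-schemes is fully faithful.
By (ii) for the symmetric groups it is essentially surjective.

(iii) The ring $R$ contains an infinite field, namely the one generated by an element which is transcendental modulo every maximal ideal.
Let $\tilde R$ be the universal cover of $R$.
It is a filtered colimit of connected finite \'etale $R$-algebras $S$, and these are semi-local.
Let $\ell$ be a prime invertible in $F$.
By Fact~\ref{fact:kerz} a class in $\rmH^n(S,\mu_\ell^{\otimes n})$, $n\geq1$, is a sum of symbols, so it dies after adjoining $\ell$-th roots of units.
Hence $\rmH^n(\tilde R,\F_\ell)=0$, and by d\'evissage $\rmH^n(\tilde R,M)=0$, for $n\geq1$.
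The Hochschild--Serre spectral sequence and (i) give the claim.
\end{proof}

\begin{rem}
By (ii) for $\mathrm{PGL}_n$ and $\mathrm{O}_n$, the inclusion $F\subseteq R$ induces an isomorphism of Brauer groups, and of Witt rings if $2\in R^\times$.
If $R$ is the local ring of a closed point of a complex variety, then $F$ embeds in the residue field $\C$.
So $F$ cannot contain the constants $\C$, unless $\pi_1(R)$ is trivial.
\end{rem}

\section{Fundamental groups as Galois groups}\label{sec:groups}

We use repeatedly that a closed subgroup of an absolute Galois group is an absolute Galois group, and likewise for maximal pro-$\ell$ Galois groups.

\subsection{Quotients by local subgroups}

\begin{proof}[Proof of Corollary~\ref{cor:filling}]
Let $O$ be the intersection of the valuation rings of $v_1,\ldots,v_r$.
It is a normal semi-local domain, whose localizations at the maximal ideals are these valuation rings.
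So $\pi_1(O)$ is the quotient of $G_K$ by the normal closure of the inertia groups.

Let $J$ be the Jacobson radical of $O$, and let $R\subseteq O$ be the preimage of $\prod_ik_i\subseteq\prod_iK_i=O/J$.
The elements of $1+J$ are invertible in $R$.
Hence $R$ is a semi-local domain with residue fields $k_i$, and it is wide.

By Milnor patching (cf.\ \cite[\S~2]{Milnor:book}), a finite \'etale $R$-algebra is the same as a finite \'etale $O$-algebra together with a descent of its $i$-th closed fibre from $K_i$ to $k_i$, for each $i$.
As $G_{K_i}\to G_{k_i}$ is surjective, such a descent is unique, and it exists if, and only if, $N_i$ acts trivially.
Thus $\pi_1(R)$ is the quotient in question, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Finitely generated fundamental groups}

\begin{proof}[Proof of Corollary~\ref{cor:fg}]
Choose $T$ such that $R(T)$ is wide.
Put $\Pi=\pi_1(R(T))$ and $\pi=\pi_1(R)$, and let $p\colon\Pi\to\pi$ be the natural map.
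By Theorem~\ref{thm:main} it suffices for (i) to find a section of $p$.

By Lemma~\ref{lem:variables}, $\Pi=\varprojlim\pi_1(R_\alpha)$, and each $\pi_1(R_\alpha)\to\pi$ has a section.
The transition maps are surjective, by the connectedness argument of that lemma applied to covers.
Indeed, after passing to a common set of variables, one removes from a smooth $R$-scheme a closed subset which is nowhere dense in every fibre, and this does not disconnect it.

Let $N\subseteq\Pi$ be open and normal.
Then $\Pi\to\Pi/N$ factors through some $\pi_1(R_\alpha)$.
So the set of homomorphisms $\pi\to\Pi/N$ which lift $\pi\to\pi/p(N)$ is non-empty.
It is finite, because $\pi$ is finitely generated.
An element of the inverse limit of these sets is a section of $p$.

The same argument embeds $\pi(\ell)$ in $\Pi(\ell)=G_F(\ell)$ under the hypotheses of (ii).
Here $\zeta_\ell\in F$, since $\mu_\ell(F)=\mu_\ell(R(T))$.
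The last assertion is then \cite[Thm.~1.3]{Pst}.
\end{proof}

\section{Koszulity}\label{sec:koszul}

\subsection{Cohomology of local rings}

Put $k=\Q(\zeta_\ell)$, and identify $\mu_\ell$ with $\F_\ell$.
For a connected ring $R$ write $\bfH(R)=\rmH^\bullet(R,\F_\ell)$.
For a connected graded $\F_\ell$-algebra $A$, the group $\Tor_{i,n}(A)$ is the $i$-th homology of the bar complex
\[
B_{i,n}(A)=\bigoplus_{n_1+\cdots+n_i=n,\ n_j\geq1}A_{n_1}\otimes\cdots\otimes A_{n_i}.
\]
It commutes with filtered colimits.
The algebra $A$ is Koszul if $\Tor_{i,n}(A)=0$ whenever $i<n$.
We abbreviate $\Tor_{i,n}(\bfH(R))$ to $\Tor_{i,n}(R)$.

\begin{lem}\label{lem:tofield}
Let $R$ be a local $k$-algebra.
Then $\Tor_{i,n}(R)\to\Tor_{i,n}(R(T))$ is injective for every set $T$.
If $\Tor_{i,n}(R)\neq0$, then $\Tor_{i,n}(F)\neq0$ for some finitely generated field extension $F$ of $k$.
\end{lem}

\begin{proof}
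By Lemma~\ref{lem:variables}, $\bfH(R)\to\bfH(R(T))$ is a filtered colimit of algebra maps which have retractions.
This gives the injectivity.
If $R(T)$ is wide, then Theorem~\ref{thm:main}--(iii) gives a field $F\supseteq k$ with $\bfH(F)\simeq\bfH(R(T))$.
Finally, $\bfH(F)$ is the colimit of the cohomology algebras of the finitely generated subfields of $F$.
\end{proof}

\begin{lem}\label{lem:cech}
Let $P$ be a local $k$-algebra with residue field $F$, and let $P_s$ be the fibre product of $s+1$ copies of $P$ over $F$.
Then $P_s$ is a local $k$-algebra, the map $\bfH(P)\to\bfH(F)$ is surjective, and $\bfH(P_s)$ is the fibre product of $s+1$ copies of $\bfH(P)$ over $\bfH(F)$.
\end{lem}

\begin{proof}
An element of $P_s$ with non-zero image in $F$ is invertible, so $P_s$ is local.
By the Norm Residue Theorem $\bfH(F)$ is generated by classes of units, and these lift to $P$.
The scheme $\Spec P_{s+1}$ is the union of the closed subschemes $\Spec P_s$ and $\Spec P$, which meet in $\Spec F$.
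By the surjectivity just proved, the Mayer--Vietoris sequence breaks up into short exact sequences
\[
0\longrightarrow\bfH(P_{s+1})\longrightarrow\bfH(P_s)\oplus\bfH(P)\longrightarrow\bfH(F)\longrightarrow0.
\]
The claim follows by induction on $s$.
\end{proof}

\begin{lem}\label{lem:special}
Let $P$ be a regular local $k$-algebra with fraction field $K$ and residue field $F$.
Then $\bfH(P)\to\bfH(F)$ factors through an algebra homomorphism $\bfH(K)\to\bfH(F)$.
\end{lem}

\begin{proof}
A uniformizer of a discrete valuation ring defines a ring homomorphism from the Milnor $K$-theory of the fraction field to that of the residue field, which sends the class of a unit to the class of its residue (cf.\ \cite[Lemma~2.2]{Milnor:K}).
Compose these maps along a regular system of parameters of $P$, and apply the Norm Residue Theorem.
The resulting map $\bfH(P)\to\bfH(K)\to\bfH(F)$ agrees with the restriction on classes of units.
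These generate $\bfH(P)$ by Fact~\ref{fact:kerz}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:koszul}}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
Assume (ii).
By the first part of Lemma~\ref{lem:tofield}, $\bfH(k(x_1,\ldots,x_m))$ is Koszul for every $m$.
We show that $\bfH(R)$ is Koszul for every local $k$-algebra $R$.

Suppose not.
Fix $n$ for which the vanishing fails, and let $i<n$ be minimal such that $\Tor_{i,n}(R)\neq0$ for some local $k$-algebra $R$.
By Lemma~\ref{lem:tofield} there is a finitely generated field $F\supseteq k$ with $\Tor_{i,n}(F)\neq0$.
Write $F$ as the residue field of a local ring $P$ of $\mathbb{A}^m_k$.

By Lemma~\ref{lem:cech}, the simplicial algebra $s\mapsto\bfH(P_s)$ is the \v{C}ech nerve of the surjection $\bfH(P)\to\bfH(F)$.
A graded linear section provides an extra degeneracy.
So, as a simplicial graded vector space, it is homotopy equivalent to the constant one $\bfH(F)$.
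Termwise tensor products preserve homotopy equivalences.
Hence $s\mapsto B_{t,n}(\bfH(P_s))$ is a resolution of $B_{t,n}(\bfH(F))$ for each $t$, and one obtains a first quadrant spectral sequence
\[
E^1_{s,t}=\Tor_{t,n}(P_s)\ \Longrightarrow\ \Tor_{s+t,n}(F).
\]
The rings $P_s$ are local $k$-algebras, so $E^1_{s,t}=0$ for $t<i$ by the minimality of $i$.
Therefore the edge map $\Tor_{i,n}(P)\to\Tor_{i,n}(F)$ is surjective.
By Lemma~\ref{lem:special} it factors through $\Tor_{i,n}(k(x_1,\ldots,x_m))=0$, a contradiction.
This proves (i) in characteristic 0.

Now let $F\ni\zeta_\ell$ have positive characteristic.
We may assume that $F$ is perfect.
Let $W$ be its ring of Witt vectors, with fraction field $K$; then $K\supseteq k$.
The specialization map of \cite[Lemma~2.2]{Milnor:K} is a retraction of $\bfH(F)\simeq\bfH(W)\to\bfH(K)$.
As $\bfH(K)$ is Koszul, so is $\bfH(F)$.
\end{proof}

\begin{rem}
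The argument treats each weight $n$ separately.
The singular rings $P_s$ force the induction to run over all local rings, and Theorem~\ref{thm:main} is what brings it back to fields.
\end{rem}

\section{Subdivided right-angled Artin groups}\label{sec:raags}

\subsection{First properties}

Recall that an orientation $\theta\colon G\to\Z_\ell^\times$ of a pro-$\ell$ group is {\sl 1-cyclotomic} if $\rmH^1(U,\Z_\ell(\theta)/\ell^n)\to\rmH^1(U,\F_\ell)$ is surjective for all $n\geq1$ and all closed subgroups $U$.
The cyclotomic character of $G_K(\ell)$, for $K\ni\zeta_\ell$, is 1-cyclotomic, and so is every orientation of a free pro-$\ell$ group (cf.\ \cite{QW}).
The trivial orientation is 1-cyclotomic if, and only if, $U^{\ab}$ is torsion-free for all closed $U$ (cf.\ \cite[\S~3.4]{BQW}).

\begin{lem}\label{lem:subgraph}
If $\Delta$ is a subgraph of $\Gamma$, then $\hat G_\Delta^\infty$ and $G_\Delta^\infty$ are closed subgroups of $\hat G_\Gamma^\infty$ and $G_\Gamma^\infty$ respectively.
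\end{lem}

\begin{proof}
For $n\geq1$ the graph $\Delta_n$ is an induced subgraph of $\Gamma_n$, so its RAAG is a retract of that of $\Gamma_n$.
The inclusions commute with the maps in \eqref{eq:limit}.
\end{proof}

\begin{lem}\label{lem:theta}
If $\Gamma$ has no isolated vertices, then a 1-cyclotomic orientation $\theta$ of $G_\Gamma^\infty$ is trivial.
\end{lem}

\begin{proof}
A vertex $v$ of some $\Gamma_m$ defines an element of $G_\Gamma^\infty$, and these elements generate the group topologically.
Choose an edge $\{v,w\}$ of $\Gamma_m$.
For $n\geq m$ let $w_n$ be the neighbour of $v$ in $\Gamma_n$ which lies on this edge.
Since $w_{n+1}$ maps to $vw_n$, the sequence $(v^{m-n}w_n)_{n\geq m}$ is an element $b\in G_\Gamma^\infty$.
It commutes with $v$ and maps to $w$ in $G_{\Gamma_m}$, so $\langle v,b\rangle\simeq\Z_\ell^2$.

A cocycle $c\colon\langle v,b\rangle\to\Z_\ell(\theta)/\ell^n$ satisfies $(\theta(v)-1)c(b)=(\theta(b)-1)c(v)$.
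Lifting the two coordinate characters for all $n$ gives
\[
\theta(v)-1\in\ell(\theta(b)-1)\Z_\ell\qquad\text{and}\qquad\theta(b)-1\in\ell(\theta(v)-1)\Z_\ell.
\]
Hence $\theta(v)=1$.
\end{proof}

\subsection{Cycles}

\begin{prop}\label{prop:cycle}
If $\Gamma$ is a cycle, then $G_\Gamma^\infty$ has an open subgroup $U$ such that $U^{\ab}$ has non-trivial torsion.
In particular, $G_\Gamma^\infty$ has no 1-cyclotomic orientation.
\end{prop}

\begin{proof}
The second claim follows from the first by Lemma~\ref{lem:theta}.

Let $A=(\Z/\ell^2)^2$.
The cycle $\Gamma_1$ has even length, and we send its vertices alternately to the two basis vectors of $A$.
This gives compatible epimorphisms $G_{\Gamma_n}\to A$ for $n\geq1$, under which any two adjacent vertices map to a basis.
Let $U_n$ be the kernel, and put $U=\varprojlim U_n$.

Orient the cycle, and let $V_n$ and $E_n$ be the sets of vertices and edges of $\Gamma_n$.
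The Fox derivatives of the relations define a $\Z_\ell[A]$-linear map
\[
\partial_n\colon\Z_\ell[A]^{E_n}\longrightarrow\Z_\ell[A]^{V_n},\qquad\partial_n[v,w]=(1-w)[v]+(v-1)[w],
\]
where $[v]$ and $[v,w]$ are the basis vectors attached to a vertex and to an oriented edge.
The cokernel of $\partial_n$ is an extension of the augmentation ideal of $\Z_\ell[A]$ by $U_n^{\ab}$.
If $u$ is the new vertex on $[v,w]$, then $G_{\Gamma_{n+1}}\to G_{\Gamma_n}$ induces the chain map
\[
[v]\mapsto[v],\qquad[u]\mapsto[v]+v[w],\qquad[v,u]\mapsto v[v,w],\qquad[u,w]\mapsto[v,w].
\]
Let $\partial=\varprojlim\partial_n$, and suppose that $U^{\ab}$ is torsion-free.
Inverse limits of compact modules are exact, so the cokernel of $\partial$ is torsion-free.
Thus, if $\partial x=\ell y$, then $y=\partial x'$ for some $x'$, and $\partial(x-\ell x')=0$.
In other words, every element of $\ker(\partial\bmod\ell)$ lifts to $\ker\partial$.
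We show that this is false.

\medskip\noindent{\sl Step 1: an invariant.}
Number the vertices $v_i$ of $\Gamma_n$ cyclically.
An element $x=\sum_ix_i[v_i,v_{i+1}]$, with coefficients in $\Z_\ell[A]$ or in $\F_\ell[A]$, is killed by $\partial_n$ if, and only if,
\begin{equation}\label{eq:cycle}
(v_{i+1}-1)x_i=(v_{i-1}-1)x_{i-1}\qquad\text{for all }i.
\end{equation}
In this case $c(x)=(v_i-1)(v_{i+1}-1)x_i$ does not depend on $i$.
It is also preserved by the chain maps.
Indeed, let $x',x''$ be the coefficients of $[v,u]$ and $[u,w]$.
Then $(w-1)x''=(v-1)x'$ by \eqref{eq:cycle}, and hence
\[
(v-1)(w-1)(vx'+x'')=\bigl(v(w-1)+(v-1)\bigr)(v-1)x'=(u-1)(v-1)x'.
\]
So $c$ is defined on $\ker\partial$ and on $\ker(\partial\bmod\ell)$.

\medskip\noindent{\sl Step 2: $c$ vanishes on $\ker\partial$.}
For $x\in\ker\partial$, the element $c(x)\in\Z_\ell[A]$ is divisible by $v-1$ for every vertex $v$ of every $\Gamma_n$.
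Every pair of coprime positive integers arises from $(1,0)$ and $(0,1)$ by repeatedly inserting the sum of two neighbours.
So every element of $A\smallsetminus\ell A$ is the image of a vertex.
A character $A\to\bar\Q_\ell^\times$ has cyclic image, and thus it is trivial on some element of $A\smallsetminus\ell A$.
Hence all characters kill $c(x)$, and $c(x)=0$.

\medskip\noindent{\sl Step 3: $c$ does not vanish on $\ker(\partial\bmod\ell)$.}
Identify $\F_\ell[A]$ with the module of functions $A\to\F_\ell$, on which $g$ acts by $(g\varphi)(a)=\varphi(a+g)$.
Fix $n$, and choose homomorphisms $y_i\colon A\to\F_\ell$ with $y_i(v_i)=1$.
In the coordinates $(s,t)\in(\Z/\ell^2)^2$ given by the basis $v_i,v_{i+1}$, one has $y_i=s+\beta t$ and $y_{i+1}=\alpha s+t$ for some $\alpha,\beta\in\F_\ell$.
Put
\[
x_i=st+\alpha\binom{s}{2}+\beta\binom{t}{2}.
\]
This is a well-defined function $A\to\F_\ell$, also for $\ell=2$.
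One has $(v_{i+1}-1)x_i=y_i$ and $(v_i-1)x_i=y_{i+1}$.
So \eqref{eq:cycle} holds, and $c(x)=(v_i-1)y_i$ is the constant function 1.
The solutions of \eqref{eq:cycle} modulo $\ell$ with $c(x)=1$ thus form an inverse system of non-empty finite sets.
An element of its limit lies in $\ker(\partial\bmod\ell)$, and by Step~2 it does not lift to $\ker\partial$.
\end{proof}

\subsection{Trees of curves}

We work over $\C$, and identify $\hat\Z(1)$ with $\hat\Z$ in the usual way.
Let $T$ be a finite tree with at least one edge, and with vertex set $V$.

\begin{defin}
A {\sl configuration of type $T$} consists of a smooth connected surface $X$, distinct smooth rational curves $C_v\subseteq X$ for $v\in V$, and for each edge $e=\{v,w\}$ a point, the {\sl node} $e$, at which $C_v$ and $C_w$ meet transversally and through which no other $C_u$ passes.
The curves may also meet elsewhere.
\end{defin}

\begin{exam}\label{ex:blowup}
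Lines in general position in the plane give a configuration of type $T$.
Blowing up all nodes of a configuration of type $T_n$ gives one of type $T_{n+1}$, in which the new vertices correspond to the exceptional curves.
\end{exam}

Fix a configuration of type $T$, and let $O$ be the semi-local ring of $X$ at the nodes.
It is factorial, so $C_v$ has an equation $f_v\in O$.
Put $f=\prod_vf_v$, let $R$ be the henselization of $O$ along $(f)$, and set
\[
B=R[1/f].
\]
The ring $R$ is regular and semi-local, with the same completed local rings as $O$ at the nodes.
It is a domain, because $R/(f)=O/(f)$ is connected.

We also need the following local objects.
\begin{itemize}
\item[(a)] For $v\in V$, let $K_v$ be the henselization of $\C(X)$ at $C_v$, and $D_v=G_{K_v}$. The inertia subgroup of $D_v$ is central, with a canonical generator $a_v$.
\item[(b)] For $e=\{v,w\}$, let $B_e=\mathcal{O}_{X,e}^h[1/f]$ and $D_e=\pi_1(B_e)\simeq\hat\Z^2$. Let $a_{e,v},a_{e,w}$ be the basis dual to the Kummer characters of $f_v,f_w$.
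\item[(c)] For $v\in e$, let $K_{e,v}$ be the henselization of $\C(X)$ at the rank 2 valuation given by $e\in C_v$. It contains $B_e$ and $K_v$, and its absolute Galois group maps isomorphically onto $D_e$.
\end{itemize}
A {\sl patching datum} consists of finite \'etale algebras over all $K_v$ and all $B_e$, together with isomorphisms between their base changes to the fields $K_{e,v}$.
The next lemma is a variant of the results of \cite{GM}.

\begin{lem}\label{lem:patching}
Base change is an equivalence from finite \'etale $B$-algebras to patching data.
\end{lem}

\begin{proof}
It suffices to treat, for each $m\geq1$, the objects whose ramification indices along the curves $C_v$ divide $m$.
The ring $R_m=R[f_v^{1/m}:v\in V]$ is regular and henselian along $(f)$, and $R_m[1/f]$ is a torsor over $B$ under $M=\mu_m^V$.
By Abhyankar's lemma and purity (cf.\ \cite[Exp.~X, \S~3]{SGA1}), the $B$-algebras in question correspond to $M$-equivariant finite \'etale $R_m$-algebras.
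By the henselian property these correspond to $M$-equivariant finite \'etale covers of the semi-local curve $Z=\Spec(R_m/(f))_{\mathrm{red}}$.

The same argument applies to $K_v$, $B_e$ and $K_{e,v}$.
It identifies the patching data in question with the following data: equivariant covers of the generic points of $Z$ and of the henselizations of $Z$ at its closed points, with equivariant isomorphisms over the generic points of these henselizations.
The generic points of $Z$ form an open subset, whose complement is the set of closed points.
So by \'etale descent such data are the same as equivariant finite \'etale covers of $Z$.
\end{proof}

A choice of base points and paths yields embeddings $\iota_{e,v}\colon D_e\to D_v$ with $\iota_{e,v}(a_{e,v})=a_v$.
Let $\Pi$ be the colimit, in profinite groups, of the resulting tree of groups.
As $T$ is a tree, patching data are the same as finite $\Pi$-sets.
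Hence $\pi_1(B)\simeq\Pi$.

For $e=\{v,w\}$, the image of $\iota_{e,v}(a_{e,w})$ in $G_{\C(C_v)}$ is the canonical generator of an inertia group at $e$.
By changing the path we can replace it by any conjugate.
We call the paths {\sl adapted} if, for each $v$, some homomorphism from $G_{\C(C_v)}$ to the free profinite group on the neighbours of $v$ sends this generator to $w$, for every edge $e=\{v,w\}$.
Adapted paths exist by Riemann's existence theorem, applied to the projective line with the nodes on $C_v$ and one further point removed.

\begin{lem}\label{lem:retract}
For adapted paths, the homomorphism $\sigma\colon\hat G_T\to\Pi$, $v\mapsto a_v$, has a left inverse.
\end{lem}

\begin{proof}
If $e=\{v,w\}$, then $a_v$ and $a_w$ lie in the image of $D_e$, so $\sigma$ is well defined.
The Kummer character of $f_v$ and the homomorphism in the definition of adapted paths give a map from $D_v$ to the direct product of $\langle v\rangle\simeq\hat\Z$ with the free profinite group on the neighbours of $v$.
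Composing, we get $\rho_v\colon D_v\to\hat G_T$ with
\[
\rho_v\iota_{e,v}(a_{e,v})=v\qquad\text{and}\qquad\rho_v\iota_{e,v}(a_{e,w})=w.
\]
So $\rho_v$ and $\rho_w$ agree on $D_e$.
The induced map $\rho\colon\Pi\to\hat G_T$ satisfies $\rho\sigma=\mathrm{id}$.
\end{proof}

\subsection{Passing to the limit}

Start with a configuration of type $T$, and blow up all nodes repeatedly as in Example~\ref{ex:blowup}.
From now on $R_n$, $B_n$ and $\Pi_n$ denote the objects $R$, $B$ and $\Pi$ attached to the $n$-th configuration.
Nodes map to nodes, and the new curve is the preimage of the old one.
So there are natural maps $R_n\to R_{n+1}$ and $B_n\to B_{n+1}$.

\begin{lem}\label{lem:field}
The ring $K=\varinjlim B_n$ is a field.
\end{lem}

\begin{proof}
Let $0\neq g\in R_n$.
At a node $e=\{v,w\}$, expand $g$ as a non-zero power series in $f_v$ and $f_w$.
The nodes above $e$ after $m$ further rounds correspond to the cones of a subdivision of the positive quadrant, and every rational ray eventually belongs to this subdivision.
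So for large $m$ it refines the normal fan of the Newton polygon of $g$.
Then, at each node above $e$, the series $g$ is a unit times a monomial in the equations of the two curves through that node.

Take $m$ large enough for all $e$.
Then $g$ divides a power of the equation of the curve at every closed point of $\Spec R_{n+m}$, so $g$ is a unit of $B_{n+m}$.
Thus every element of the non-zero ring $K$ is zero or a unit.
\end{proof}

\begin{prop}\label{prop:tree}
The groups $\hat G_T^\infty$ and $G_T^\infty$ are isomorphic to closed subgroups of $G_K$ and $G_K(\ell)$ respectively.
\end{prop}

\begin{proof}
We choose adapted paths inductively.
Let $e=\{v,w\}$ be an edge of $T_n$, let $u$ be the new vertex on it, and put $e'=\{v,u\}$.
The blow-up does not change the field $K_v$, and $K_{e',v}=K_{e,v}$.
It induces maps $D_u\to D_e$ and $D_{e'}\to D_e$.
The second is the isomorphism
\[
a_{e',v}\longmapsto a_{e,v},\qquad a_{e',u}\longmapsto a_{e,v}a_{e,w}.
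\]
For $(e',v)$ we use the path already chosen for $(e,v)$.
These paths are still adapted at $v$, since $a_v$ dies in $G_{\C(C_v)}$.
At $u$ we choose any adapted paths.

Base change from $B_n$ to $B_{n+1}$ acts on patching data as follows.
The $D_v$-sets at the old vertices are unchanged.
The $D_e$-set is pulled back to $D_u$ and to the groups of the two new edges.
The gluing at $(e',v)$ is the old one, and the gluing at $(e',u)$ is the action of a fixed element of $D_e$, which depends on the path.
Changing that path by an element of $D_{e'}\simeq D_e$, we make this element trivial.
As $D_{e'}$ is abelian, this does not change $\iota_{e',u}$, so the paths remain adapted.

With these choices, base change corresponds to the homomorphism $q_n\colon\Pi_{n+1}\to\Pi_n$ which is the identity on the old groups $D_v$, and is the map $D_u\to D_e$ on the new ones.
Every finite \'etale $K$-algebra, and every morphism of such, comes from some $B_n$.
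Therefore
\[
G_K\simeq\varprojlim(\Pi_n,q_n).
\]
One has $q_n(a_v)=a_v$ and $q_n(a_u)=a_va_w$.
So the maps $\sigma_n\colon\hat G_{T_n}\to\Pi_n$ of Lemma~\ref{lem:retract} form a morphism of inverse systems.
Each $\sigma_n$ has a left inverse, so it is injective, and it remains so on maximal pro-$\ell$ quotients.
Passing to the limit gives both embeddings.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:forest}}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
A forest is a subgraph of a tree with at least one edge.
So (0) implies (i) and (ii), by Lemma~\ref{lem:subgraph} and Proposition~\ref{prop:tree}.
Condition (ii) implies (iii) by Kummer theory.
If $\Gamma$ contains a cycle, then (iii) fails by Lemma~\ref{lem:subgraph} and Proposition~\ref{prop:cycle}.
Thus (0), (ii) and (iii) are equivalent, for every prime $\ell$.

Finally, suppose that $\hat G_\Gamma^\infty\simeq G_L$ for a field $L$.
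If $L$ has characteristic 2, then $G_L(2)$ is a free pro-2 group.
Otherwise $L$ contains a primitive square root of unity.
In both cases $G_L(2)$ has a 1-cyclotomic orientation.
So (iii) holds for the prime 2, and $\Gamma$ is a forest.
\end{proof}

\end{document}
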